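\documentclass[a4paper,UKenglish,thm-restate]{lipics-v2021}
\usepackage{amsmath}
\newtheorem{invariant}{Invariant}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\op}[1]{\texttt{#1}}
\newcommand{\vol}{\operatorname{vol}}

\title{Succinct Planar Minor Operations via Shallow Tree Decompositions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Data structures design and analysis}
\keywords{planar graph, succinct encoding, edge contraction}
\hideLIPIcs
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
Consider a simple planar graph on $n$ unlabeled vertices, and let $\Ent(n)$ be
the logarithm of the number of such graphs. Kammer and Meintrup~[ISAAC 2023]
showed that it can be stored in $\Ent(n)+o(n)$ bits so that any sequence of edge
contractions and vertex deletions takes $O(n)$ time, degree and neighborhood
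queries take constant time per output, and the construction takes $O(n)$ time
and $O(n)$ bits. We give a simpler proof. We keep a tree decomposition of depth
two and store every edge in the highest bag that contains both of its ends. This
is the only invariant, and one recursive merge procedure serves all levels. The
proof uses no earlier contraction data structure and no earlier succinct graph
encoding. Its tools are the planar separator theorem, search trees, table lookup
and plain rank and select. The construction and all operations of the theorem
are deterministic.
\end{abstract}

\section{Introduction}
\label{sec:int}

Many algorithms for planar graphs shrink their input step by step. They delete a
vertex, or they contract an edge and discard the resulting loops and parallel
edges. These two steps are the \emph{induced-minor operations}. Adjacency lists
take $\Theta(n\log n)$ bits, although an unlabeled planar graph on $n$ vertices
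carries only $\Ent(n)=\Theta(n)$ bits of information. It is therefore natural to
ask for a \emph{succinct} encoding, one of $\Ent(n)+o(n)$ bits, on which the
operations can be run directly. Kammer and Meintrup~\cite{KM23} found such an
encoding with linear total update time. This paper proves their theorem in a
simpler way.

\textbf{Related Work.}
Tur\'an~\cite{Turan84} proved that $\Ent(n)=O(n)$. Blelloch and
Farzan~\cite{BF10} gave a static succinct encoding with constant-time queries.
It cuts the graph into mini graphs, cuts these into micro graphs, and stores each
micro graph as an index into a table. Hammer, Kammer and Meintrup~\cite{HKM22}
showed how to compute such a division in $O(n)$ time and bits.
Meintrup~\cite{Meintrup26} recently added breadth-first search to this encoding.
He states its construction time as linear in expectation, because of the
compressed dictionaries that translate labels. Holm et al.~\cite{Holm17} used a
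two-level division and small-to-large merging to contract a planar graph in linear
total time with $\Theta(n\log n)$ bits.

The proof in~\cite{KM23} builds on~\cite{BF10}, \cite{HKM22} and the
vertex-merging structure of~\cite{Holm17}. To make these work together it
maintains eight kinds of auxiliary graphs, static and dynamic translation maps,
internal and external labels, and four invariants. Contractions are split into
six cases and use two search procedures.

\textbf{Our result.}
We prove the full theorem of~\cite{KM23}, including the bounds on the
construction, without using any of these three structures. We keep the two-level
layout of~\cite{BF10,Holm17,KM23}. From~\cite{Holm17} we also take the ideas of
merging small into large, of passing edges to a higher level, and of bounding
the number of such edges by planarity. The simplification has three sources.
\begin{itemize}
\item We treat the layout as a tree decomposition. The copies of a vertex then
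form a tree, and a contraction merges two such trees recursively. Links between
the copies replace all translation maps.
\item A bag remembers the edges that it has passed upward. This makes work on the
higher levels so rare that ordinary search trees are fast enough.
\item We need only a bound on the total boundary size of the pieces. Such a weak
division has a short construction in $O(n)$ bits.
\end{itemize}
Section~\ref{sec:overview} sketches the proof and Section~\ref{sec:pre} fixes
notation. Sections~\ref{sec:table} and~\ref{sec:division} construct the tables
and the decomposition. Section~\ref{sec:bags} describes what is stored, and
Section~\ref{sec:result} describes the updates.

\section{A tree decomposition for edge contractions}
\label{sec:overview}

Our tree decomposition has a root, \emph{mini nodes} below the root, and
\emph{micro nodes} below the mini nodes. Almost all vertices occur only in the
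bag of one micro node. These bags are so small that the graph in each is kept as a
nearly optimal code and updated by table lookup. The root and the mini nodes are
the \emph{upper nodes}. They hold so few vertices that we can afford pointers and
search trees there.

Every edge is stored in the highest bag that contains both of its ends. Two edges
that become parallel thus meet in one bag, where we notice them. To contract
$uv$ we merge $u$ and $v$ in every bag that contains both. There is one
complication. If $u$ occurs higher in the tree than $v$, an edge $vz$ turns into
an edge $uz$ that may belong in a higher bag, and we must report it to the parent.
Since a node keeps the edges it has reported, it never reports the same edge
twice. By planarity, the number of its reports is then linear in the number of
vertices it shares with its parent.

As in~\cite{KM23}, the input is given by read-only adjacency arrays, and the
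encoding names the vertices by distinct labels from $\{1,\dots,n\}$ of its own
choice. Also as there (see the end of Section~7 in the full version), an update may
relabel vertices inside the micro nodes that it modifies. Our updates return
these relabelings, in $O(1)$ words per modified micro node, and a contraction
returns the label of the merged vertex.

\begin{restatable}[Kammer and Meintrup~\cite{KM23}]{theorem}{thmmain}
\label{thm:main}
Every unlabeled simple planar graph with $n$ vertices has an encoding of
$\Ent(n)+o(n)$ bits that executes any sequence of vertex deletions and edge
contractions in $O(n)$ total time. At all times it answers degree queries in
constant time and neighborhood queries in constant time per neighbor. It can be
constructed in $O(n)$ time with $O(n)$ bits.
\end{restatable}

The extension by hashing given in~\cite{KM23} also carries over.

\begin{restatable}{corollary}{coredge}
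\label{cor:edge}
Within the same space, a randomized variant also answers adjacency queries in
expected constant time, and executes any sequence of vertex deletions, edge
deletions and edge contractions in expected $O(n)$ time.
\end{restatable}

\section{Preliminaries}
\label{sec:pre}

We work on a word-RAM with words of $\Omega(\log n)$ bits, pack short fields into
words, and assume that $n$ exceeds a suitable constant. Logarithms are binary and
$[k]=\{1,\dots,k\}$. Graphs are simple. For a vertex set $K$, let $N(K)$ be the set
of its neighbors outside $K$ and let $\vol(K)$ be the sum of the degrees in $K$. To
\emph{merge $y$ into $x$} is to make all neighbors of $y$ other than $x$ adjacent
to $x$, and to remove $y$.

\textbf{Planar graphs.}
A planar graph on $k$ vertices has at most $3k$ edges, and at most $2k$ if it is
bipartite. Repeatedly removing a vertex of least degree gives an orientation with
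out-degrees at most $5$. Let $p(k)$ be the number of unlabeled planar graphs on $k$
vertices and $\Ent(k)=\log p(k)$. This function is nondecreasing, and
$\Ent(k)=O(k)$~\cite{Turan84}. The next lemma is a form of the usual
supermultiplicativity argument, cf.~\cite{DVW96}.

\begin{lemma}
\label{lem:entropy}
For $1\le k\le\sqrt n$ we have $\Ent(k)\le k\,\Ent(n)/n+O(\log(k+1))$.
\end{lemma}
\begin{proof}
Take a sequence of $q=\lfloor n/(k+1)\rfloor$ planar graphs on $k$ vertices. Give
each graph a new vertex adjacent to one vertex of each of its components, and join
the new vertices by a path in the order of the sequence. The result is planar.
Together with the set of new vertices and the direction of the path, it determines
the sequence. Hence $p(k)^q\le 2p(n)\binom{q(k+1)}{q}\le 2p(n)(e(k+1))^q$. Take
logarithms, and use $1/q=k/n+O(1/n)$ and $\Ent(n)=O(n)$.
\end{proof}

\textbf{Separators and bit vectors.}
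We use two published algorithms. The first applies the linear-time planar
separator algorithm to one component after another, and so needs only linearly
many words.

\begin{lemma}[{Lipton and Tarjan~\cite[Theorem~2]{LT80}}]
\label{lem:lt}
Given a planar graph on $m$ vertices and $\rho\ge1$, one can find
$O(m/\sqrt\rho)$ vertices whose removal leaves only components with at most $\rho$
vertices, in $O(m\log m)$ time and bits.
\end{lemma}

\begin{lemma}[see~\cite{BH17}]
\label{lem:rank}
A vector of $m$ bits can be preprocessed deterministically in $O(m)$ time and bits
so that rank (the number of ones in a prefix) and select (the position of the
$i$th one) take constant time.
\end{lemma}

\textbf{Tree decompositions.}
A tree decomposition of $G$ is a rooted tree with a \emph{bag}
$B_t\subseteq V(G)$ at each node $t$. The nodes whose bags contain a vertex $v$ form
a nonempty subtree $T_v$, and $T_u$ meets $T_v$ for every edge $uv$. An occurrence
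of $v$ in a bag is a \emph{copy} of $v$. The highest node of $T_v$ \emph{owns} $v$
and holds its \emph{top copy}. In the other nodes of $T_v$ we call $v$ and its copy
\emph{shared}. We use two immediate facts about an edge $uv$.
\begin{enumerate}[(T1)]
\item The highest node of the subtree $T_u\cap T_v$ is the lower of the owners of
$u$ and $v$. In all other nodes of $T_u\cap T_v$ both vertices are shared.
\item If $uv$ is contracted to a vertex $w$, then $T_w=T_u\cup T_v$ gives a tree
decomposition of the new graph. The vertex $w$ is shared in a node exactly if $u$
or $v$ was.
\end{enumerate}
A deleted vertex is simply removed from all bags.

\section{Lookup tables for tiny graphs}
\label{sec:table}

Fix $\ell=(\log\log n)^{O(1)}$ with $\ell\ge2$. A \emph{tiny graph} is a planar graph
on $[k]$, where $k\le\ell$, whose first $b$ vertices are called shared. A
\emph{query} tests adjacency, or asks for the number of neighbors or the $i$th
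neighbor of a vertex, counting either all neighbors or only the unshared ones. An
\emph{update} deletes a vertex or an edge, or merges one vertex into another,
provided that the result is planar. Shared vertices keep their numbers, and a removed
shared vertex stays behind as an isolated dummy. The other vertices may be
renumbered. An update returns the renumbering and a list of the shared vertices
whose number of unshared neighbors has changed. As in~\cite{BF10,KM23}, all of
this can be tabulated.

\begin{lemma}
\label{lem:table}
After preprocessing in $o(n)$ time and bits, any tiny graph can be encoded in
$O(k)$ time and then maintained in $k\,\Ent(n)/n+O((1+b)\log\ell)$ bits, with
constant time per query and update. Here $k$ is its initial number of vertices.
\end{lemma}
\begin{proof}
Fix a representative of each isomorphism class of planar graphs with at most $\ell$
vertices. The code of a tiny graph consists of $k$, $b$, the index of its class among
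the $p(k)$ classes, and the images of $1,\dots,b$ under an isomorphism to the
representative. The unshared vertices are numbered from $b+1$ in the order of their
images. The code has $\Ent(k)+O((1+b)\log\ell)$ bits, and no update increases $k$ or
$b$. Lemma~\ref{lem:entropy} gives the space bound.

Codes, adjacency matrices, arguments and answers all have $O(\ell^2)=o(\log n)$
bits. By brute force, in $2^{O(\ell^2)}=o(n)$ time and bits, we tabulate the code of
every planar adjacency matrix for every $b$, and the result of every operation on
every code.
\end{proof}

\section{Decomposing a planar graph with a linear number of bits}
\label{sec:division}

We obtain the tree decomposition by using the next lemma twice. Its proof
contracts small clusters, so that Lemma~\ref{lem:lt} runs on a graph with
$O(n/\log n)$ vertices. The truncated searches in Step~1 and the counting in
Step~4 are adapted from the cloud partitions of~\cite{HKM22}. Clustering before
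separating goes back to Frederickson~\cite{Fred87}, and the charging in Step~2 to
Chiba and Nishizeki~\cite{CN85}.

\begin{lemma}
\label{lem:division}
Let $G=(V,E)$ be a planar graph on $n$ vertices and let $s\ge\max\{2,\log n\}$ be an
integer. In $O(n)$ time and with $O(n)+s^{O(1)}$ bits we can compute a set
$X\subseteq V$ and then output, one at a time, the parts $V_i$ of a partition of
$V\setminus X$ such that
\[
N(V_i)\subseteq X,\qquad |V_i\cup N(V_i)|\le s^{O(1)},\qquad
|X|+\sum_i\bigl(1+|N(V_i)|\bigr)=O(1+n/s).
\]
\end{lemma}
\begin{proof}
All marks on vertices are kept in a constant number of bit vectors.

\emph{Step 1: clusters.} Let $X_0$ be the set of the at most $6n/s^2$ vertices of
degree above $s^2$. In $G-X_0$, repeatedly start a breadth-first search at an
unvisited vertex, let it enter only unvisited vertices, and stop it once it has
visited $s$ of them. If it gets that far, its vertices form a \emph{core}. Otherwise
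they form a \emph{remnant}. A remnant has no unvisited neighbor in $G-X_0$ when it
is formed, so no two remnants are adjacent. Next, scan the edges of each core and
attach every unattached remnant met, by a search that enters it through the
scanned edge. A core with its remnants is a \emph{cluster}. There are at most $n/s$
clusters, each connected and of size at most $s+s\cdot s^2(s-1)\le s^4$. Unattached
remnants are components of $G-X_0$.

The searches define a rooted spanning tree of each cluster. Each vertex $v$ scans its
adjacency array for its parent and stores the position in a field of $1+\deg v$ bits.
We locate these fields by select on a bit vector that marks their beginnings. Tree edges
can now be recognized in constant time. So from any vertex of a cluster $C$ we can
list $C$, and find its root, in $O(\vol(C))$ time. A binary search in the sorted
array of roots gives the number of $C$ within the same time, since
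$\log n\le s\le\vol(C)$.

\emph{Step 2: the cluster graph.} Let $M$ be the adjacency graph of the clusters. It
is a minor of $G$, so it is planar and fits into $O((n/s)\log n)=O(n)$ bits. To
build it, sort the clusters by decreasing volume and process them in this order. For
a cluster $C$, mark its vertices as done and scan their edges. Whenever an edge leads
to a vertex of a cluster $D$ that is neither done nor flagged, list $D$, flag its
vertices and record the edge $CD$. After the scan, clear the flags by listing these
clusters again. Apart from the scans, an edge $CD$ of $M$ costs
$O(\min\{\vol(C),\vol(D)\})$ time. Orient $M$ with out-degrees at most $5$ and charge
each edge to its tail. The total is $O(\sum_C\vol(C))=O(n)$.

\emph{Step 3: the set $X$.} Apply Lemma~\ref{lem:lt} to $M$ with $\rho=s^{10}$. In
$O(n)$ time and bits it selects $O(n/s^6)$ clusters. Let $X$ be their union together
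with $X_0$. Then $|X|=O(n/s^2)$, and every component of $G-X$ has at most $s^{14}$
vertices, all of degree at most $s^2$ in $G$.

\emph{Step 4: the parts.} Every component $K$ of $G-X$ with $|N(K)|\ge3$ becomes a
part. Suppose that there are $h$ of these and that their neighborhoods have total size
$f$. Contracting them gives a bipartite planar graph with $X$ as one side, so
$3h\le f\le2(|X|+h)$. Hence $h\le2|X|$ and $f\le6|X|$.

The other components have at most $4|X|+1$ distinct neighborhoods, because the
neighborhoods of size two are the edges of a minor of $G$ on $X$. We collect
components with the same neighborhood in a list, which is output as a part and emptied
whenever it has at least $s$ vertices. Counting one final short list per neighborhood,
this gives at most $n/s+4|X|+1$ parts, each with at most two neighbors. The claimed
sizes follow.

To carry this out, take each $x\in X$ in turn and explore the unexplored components
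adjacent to $x$. A component with neighborhood $\{x,y\}$, where possibly $y=x$, joins
the list found in an array at the rank of $y$ in $X$. At the end of the turn, output
and empty those lists used in it that are nonempty. All components with a given
neighborhood are found in the same turn. Components without neighbors get one last
turn. This takes $O(n)$ time, and the lists take
$O(|X|s\log n)+s^{O(1)}=O(n)+s^{O(1)}$ bits.
\end{proof}

Each node $t$ of our tree decomposition holds a \emph{local graph} $S_t$ on its bag.
From now on $G$ denotes the current graph and $n$ its initial number of vertices.

\begin{invariant}
\label{inv}
Each $S_t$ is a subgraph of $G[B_t]$. Each edge $uv$ of $G$ belongs to $S_t$ for the
highest node $t$ of $T_u\cap T_v$.
\end{invariant}

An edge of $S_t$ is \emph{cached} if both its ends are shared in $t$, and
\emph{proper} otherwise. By (T1), the second sentence of the invariant says that every
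edge of $G$ is proper in some local graph, and this local graph is unique.

The following parameters refer to the initial decomposition and never change. Let
$k_t=|B_t|$ and let $b_t$ be the number of shared copies in $t$. For an upper node $t$
put
\[
m_t=k_t+\sum_{c\text{ child of }t}(1+b_c),\qquad
\lambda_t=\begin{cases}\lceil\log n\rceil&\text{if $t$ is the root,}\\
\lceil\log\log n\rceil&\text{if $t$ is a mini node.}\end{cases}
\]
Node $t$ will hold $O(m_t)$ records of $O(\lambda_t)$ bits each.

\begin{lemma}
\label{lem:decomposition}
The input graph has a tree decomposition of depth at most two, with local graphs
satisfying Invariant~\ref{inv}, such that micro bags have size at most
$\ell=(\log\log n)^{O(1)}$, the bags of any mini node and its children have total size
$(\log n)^{O(1)}$, and
\begin{equation}
\label{eq:budget}
\sum_{t\text{ upper}}m_t\lambda_t^3=O(n/\log\log n).
\end{equation}
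In $O(n)$ time and bits we can output the root and then, one at a time, the mini nodes
together with their children.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:division} with $s=\lceil\log n\rceil^4$. The root has bag $X$,
numbered by rank, and local graph $G[X]$. For each part $V_i$, let $P_i$ be the graph on
$V_i\cup N(V_i)$ formed by the edges with an end in $V_i$. We copy $P_i$ to working
memory by scanning the adjacency arrays of $V_i$. To number its vertices consecutively
we use a trie of depth two whose nodes are arrays of $\lceil\sqrt n\rceil$ cells. The
$(\log n)^{O(1)}$ arrays needed are zeroed once, and the cells used are reset after each
part. So the copy takes time linear in the size of $P_i$.

Apply Lemma~\ref{lem:division} to $P_i$ with $s'=\lceil\log\log n\rceil^4$, obtaining a
set $X_i$ and parts $V_{ij}$. Mini node $i$ gets the bag $X_i\cup N(V_i)$. Its children
get the bags $V_{ij}\cup N_{P_i}(V_{ij})$. The local graph of each of these nodes consists
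of the edges of $P_i$ that lie in its bag and have an end that it owns.

A vertex in two micro bags below $i$ lies in $X_i$. A vertex of $P_i$ that also occurs
outside the subtree of $i$ lies in $N(V_i)\subseteq X$. Hence each $T_v$ is connected.
Every edge lies in $X$, in some $X_i$, or in a micro bag. So we have a tree
decomposition, and Invariant~\ref{inv} holds.

The vertices shared in $i$ are those of $N(V_i)$, so the root has $m_t=O(n/s)$. A vertex
shared in the $j$th child of $i$ lies in $N_{P_i}(V_{ij})$ or in $V_{ij}\cap N(V_i)$. Hence
$m_i=O(1+|V(P_i)|/s'+|N(V_i)|)$. As $\sum_i|V(P_i)|=O(n)$, these values sum to $O(n/s')$,
which gives~\eqref{eq:budget}.
\end{proof}

\section{Data structures for the bags}
\label{sec:bags}

The copies in a node $t$ are numbered from $1$, the shared ones first. We refer to a node
by its path from the root. For a copy $x$ of a vertex $v$ in $t$, let $d(x)$ be the number
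of proper edges at $v$ in the local graphs of $t$ and its descendants. For the top copy,
this is the degree of $v$ in $G$.

\textbf{Micro nodes.}
A micro node stores $S_t$ as a tiny graph by Lemma~\ref{lem:table}. Its queries give
$d(x)$ and the proper edges at $x$.

\textbf{Upper nodes.}
In an upper node $t$, copies never change their numbers, and each copy $x$ holds two kinds
of \emph{records}.
\begin{itemize}
\item For each edge $xz$ of $S_t$ it holds an \emph{edge record}, with key $z$ and a
pointer to the twin record held by $z$. Its \emph{weight} is $1$ if the edge is proper and
$0$ if it is cached.
\item For each copy $x'$ of the same vertex in a child $c$ it holds a \emph{link} to $x'$,
with key $c$ and weight $d(x')$.
\end{itemize}
Every record names its holder. The links to a child $c$ lie in an array indexed by
$x'\in[b_c]$. So in constant time we can climb from any shared copy to the copy in the
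parent, and hence to the top copy.

The copy $x$ keeps all its records in a balanced search tree, and those of positive weight
also in a doubly linked list. It stores the sum of their weights, which is $d(x)$. Whenever
$d(x)$ changes for a shared copy $x$ in any node, we correct the weight of its link and the
list and sum of the holder, and continue upward. This takes constant time, and we do it
without further mention. In a micro node, the list returned by an update tells us which
copies are concerned. Thus finding, adding or removing a record in $t$ takes $O(\lambda_t)$
time.

We reserve room for $O(m_t)$ records in $t$, which suffices by Lemma~\ref{lem:time} below.
Each subtree occupies a contiguous region of memory. For each child, $t$ stores the offsets
of the child's region and of its array of links. All pointers are relative to the region of
$t$, so all fields stored in $t$ have $O(\lambda_t)$ bits.

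\textbf{Labels.}
The $n_t$ vertices initially owned in the subtree of $t$ receive an interval of labels. It
is divided into one \emph{range} for the top copies in $t$, in the order of their numbers,
and one range for each child. An upper node stores the offsets of its ranges. Adding at most
two offsets turns a top copy into its label.

For the converse, an upper node $t$ cuts its interval into blocks of $\lambda_t^2$ labels.
A block that lies in one range stores the number of that range. Each of the at most $m_t$
other blocks points to an array that gives the range of each of its labels. Descending from
the root, we find the top copy with a given label in constant time. This directory takes
$O(n_t/\lambda_t+m_t\lambda_t^3)$ bits.

\begin{lemma}
\label{lem:static}
The encoding takes $\Ent(n)+o(n)$ bits and can be constructed in $O(n)$ time with $O(n)$
bits. While Invariant~\ref{inv} holds, it answers degree queries in constant time and
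neighborhood queries in constant time per neighbor.
\end{lemma}
\begin{proof}
The upper nodes take $o(n)$ bits by~\eqref{eq:budget}, since the $n_t$ sum to at most $n$ on
each level. Over the micro nodes we have $\sum_t k_t\le n+\sum_t b_t$. By
Lemma~\ref{lem:table} they take $\Ent(n)+O(\sum_t(1+b_t)\log\ell)$ bits, and the last term is
$o(n)$ by~\eqref{eq:budget}.

For the construction we encode the nodes as Lemma~\ref{lem:decomposition} delivers them. The
micro nodes take $O(n)$ time in total. An upper node $t$ takes $O(m_t\lambda_t)$ time to insert
its records and $O(n_t+m_t)$ time to fill its directory.

To answer a query, find the top copy $x$ of the vertex. The degree is $d(x)$. To list the
neighbors, go through the records of $x$ of positive weight. For an edge record, climb from the
other end to its top copy and output the label. For a link, recurse, reading the proper edges
from the table in a micro node. Every edge of $G$ is proper in exactly one node, so every
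neighbor appears once. Every record visited leads to an output and the recursion has depth at
most two, so the delay between outputs is constant.
\end{proof}

\section{Maintaining the encoding under minor operations}
\label{sec:result}

\textbf{Deleting a vertex.}
We delete its top copy recursively. In a micro node this is one table update. In an upper node
we first delete the copies to which it has links, and then remove its records and their twins.
Invariant~\ref{inv} is clearly preserved.

\textbf{Merging two copies.}
The procedure $\op{merge}(t,x,y)$ merges two copies in a node $t$, and all corresponding copies
below them. In an upper node, each copy stores its \emph{mass}, the number of initial copies in
$t$ of which it is composed. If exactly one of $x$ and $y$ is shared, that one survives.
Otherwise the one of larger mass survives. In case of a tie, or in a micro node, we take the
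smaller number instead. Rename the copies so that $x$ survives. In a micro node, one table
update merges $y$ into $x$. In an upper node we do the following.
\begin{enumerate}
\item Remove the edge $xy$ if it is present. Replace each other edge $yz$ by $xz$, or discard it
if $xz$ is present.
\item Consider each link of $y$, say to a copy $y'$ in a child $c$. If $x$ also has a link to a
copy $x'$ in $c$, call $\op{merge}(c,x',y')$ and discard the link of the copy that does not
survive. In either case, give the remaining link to $x$.
\end{enumerate}

\textbf{Contracting an edge $uv$.}
Let $t$ be the lower of the two owners, say the owner of $v$, and let $y$ be the top copy of $v$.
By (T1) and Invariant~\ref{inv}, $u$ has a copy $x$ in $t$, and $xy$ is an edge of $S_t$. If $t$
also owns $u$, we know $x$ and just call $\op{merge}(t,x,y)$. Otherwise $x$ is shared, and we
take three steps.
\begin{enumerate}
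\item Find $x$ by scanning the neighbors of $y$ in $S_t$ and climbing from each to its top copy.
\item Scan them again. For each shared neighbor $z\ne x$ that is not adjacent to $x$ in $S_t$,
node $t$ \emph{reports} the pair $x,z$ to its parent. A node that receives a report adds the edge
between its own copies of the two vertices, unless that edge is present. If it adds the edge and
the edge is cached, it reports the pair to its own parent in turn.
\item Call $\op{merge}(t,x,y)$.
\end{enumerate}

\begin{lemma}
\label{lem:correct}
A contraction preserves Invariant~\ref{inv}.
\end{lemma}
\begin{proof}
Let $w$ be the merged vertex. The recursion visits exactly the nodes of $T_u\cap T_v$. Afterwards
each node of $T_w=T_u\cup T_v$ has one copy of $w$, and the links connect these copies. By the
choice of survivors, a copy is shared exactly when (T2) requires it. Every edge of a local graph is
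the image of an edge of $G$, which gives the first part of the invariant.

For the second part, an edge not incident to $w$ is unaffected. Consider an edge $wz$. If $uz$ was
an edge of $G$, it was proper in some node. It stays proper there, because $w$ has the same owner
as $u$. Otherwise $vz$ was an edge of $G$, proper in some node. Its image is proper there too,
unless that node is $t$ and both $u$ and $z$ are shared in $t$. In that case no local graph
contained $uz$, as it was not an edge of $G$. So $t$ reports the pair, and the report travels upward
until the edge is added in a node where it is proper.
\end{proof}

The running time rests on the next lemma, which is the reason for keeping cached edges. It plays
the role of the bound in~\cite{Holm17} on the edges that move to a higher level.

\begin{lemma}
\label{lem:reports}
Over any sequence of operations, a node $c$ makes at most $3b_c$ reports.
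\end{lemma}
\begin{proof}
For the analysis we maintain a minor $G^*$ of the input graph, initially the whole graph. Its
\emph{terminals} are the $b_c$ vertices initially shared in $c$. Each vertex $v$ of $G$ has a set
$R(v)\subseteq V(G^*)$, initially $\{v\}$. These sets are disjoint and have two properties.
\begin{itemize}
\item If $v$ is shared in $c$, then $R(v)$ consists of terminals. Otherwise it is a single
nonterminal.
\item For every edge $vz$ of $G$, some edge of $G^*$ joins $R(v)$ to $R(z)$.
\end{itemize}
A vertex deletion leaves $G^*$ unchanged. So does the contraction of an edge $uv$ with both ends
shared in $c$, where the merged vertex gets the set $R(u)\cup R(v)$. In any other contraction one
end, say $v$, is not shared in $c$. We then merge the vertex in $R(v)$ into a neighbor $a\in R(u)$ in
$G^*$, and the merged vertex of $G$ gets the set $R(u)$. By (T2) both properties persist. Terminals
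are never removed from $G^*$, and neither are edges between terminals.

A report by $c$ occurs in a contraction of the last kind, since $v$ is owned by $c$ or a child of
$c$. It concerns $u$ and a neighbor $z$ of $v$, both shared in $c$. Choose $a'\in R(z)$ adjacent to
$R(v)$. After the contraction, $aa'$ is an edge of $G^*$ between terminals, and we charge the report
to it. After the contraction, $uz$ is also an edge of $S_c$. This edge follows its ends through all
later merges, until one end is deleted or the two coincide. As $c$ reports only pairs that were not
adjacent in $S_c$, the edge $aa'$ is never charged again. Finally, $G^*$ is planar, so it has at most
$3b_c$ edges between terminals.
\end{proof}

\begin{lemma}
\label{lem:time}
Any sequence of vertex deletions and edge contractions takes $O(n)$ time, and each upper node $t$
holds $O(m_t)$ records throughout.
\end{lemma}
\begin{proof}
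Each operation removes a vertex, so constant overhead per operation sums to $O(n)$.

Consider an upper node $t$. It starts with $O(m_t)$ records, since $S_t$ is planar. By
Lemma~\ref{lem:reports} it receives $O(m_t)$ reports, each of which costs $O(\lambda_t)$ time and creates
at most two records. We view the replacement of $yz$ by $xz$ as moving a record from $y$ to $x$ and
changing the key of its twin. Then only $O(m_t)$ records ever exist in $t$.

All other work in $t$, including the scans and the overhead of recursive calls, takes $O(\lambda_t)$ time
per record of the copy that disappears. Each such record is discarded or moved. A record moves from a
top copy to a shared copy at most once, because it never moves back. Every other move at least doubles
the mass of its holder, and this mass never decreases. So a record moves at most
$1+\log k_t=O(\lambda_t)$ times. The total time in $t$ is $O(m_t\lambda_t^2)$, which sums to $o(n)$
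by~\eqref{eq:budget}.

A call in a micro node takes constant time, plus constant time for each scanned neighbor and for each
shared copy, other than those being merged or deleted, whose value $d$ changes. Let $\Phi$ be the sum of
the degrees of the top copies in all micro nodes. Initially $\Phi\le6n$, and no update increases it. If
a top copy $y$ is deleted or merged into a shared copy, the extra work concerns only neighbors of $y$,
and $\Phi$ drops by at least their number. If two top copies are merged, it concerns only their common
neighbors, and again $\Phi$ drops by at least their number. If a shared copy is deleted or two shared
copies are merged, there is no extra work. Hence the extra work sums to $O(n)$.
\end{proof}

We can now put the parts together.

\thmmain*
\begin{proof}
Lemma~\ref{lem:static} gives the construction and the space bound. Invariant~\ref{inv} holds initially by
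Lemma~\ref{lem:decomposition}. Deletions preserve it, and so do contractions by Lemma~\ref{lem:correct}.
The query bounds of Lemma~\ref{lem:static} therefore hold at all times. Lemma~\ref{lem:time} bounds the
update time and shows that the reserved space is never exceeded.
\end{proof}

For edge deletions and adjacency queries we turn to hashing, as in~\cite{Holm17,KM23}.

\coredge*
\begin{proof}
In each upper node $t$, replace the search trees by doubly linked lists and one hash table of $O(m_t)$
cells, with chaining and a universal hash function, indexed by holder and key. This takes
$O(m_t\lambda_t)$ bits, and an operation on a record now takes expected constant time. Suppose that the
owner $t$ of $v$ is at least as deep as the owner of $u$. To find the edge $uv$, follow at most two links
from the top copy of $u$ down to $t$, and look in $S_t$. If $t$ cannot be reached in this way, there is no
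such edge, by (T1).

We no longer store cached edges. Instead, every report travels up to the node where its edge is proper,
and the edge is added there unless it is present. Contractions still preserve Invariant~\ref{inv}. Each
edge is now stored once, so it can be deleted in expected constant time, and there are at most $3n$ edge
deletions.

A report takes expected constant time, which we charge to the scan that caused it. The argument with
$\Phi$ is unchanged. For the upper nodes, compare with a run of the original encoding on the same sequence
with the edge deletions left out. That run is legal, because its graph contains ours. It has the same
survivors and links in the upper nodes, and between operations it holds every edge record that we hold. So
we scan, move and store no more records than were counted in Lemma~\ref{lem:time}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH17}
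T.~Baumann and T.~Hagerup.
Rank-select indices without tears.
In \emph{WADS 2019}. arXiv:1709.02377.

\bibitem{BF10}
G.~E. Blelloch and A.~Farzan.
Succinct representations of separable graphs.
In \emph{CPM 2010}, pages 138--150.

\bibitem{CN85}
N.~Chiba and T.~Nishizeki.
Arboricity and subgraph listing algorithms.
\emph{SIAM J. Comput.}, 14(1):210--223, 1985.

\bibitem{DVW96}
A.~Denise, M.~Vasconcellos, and D.~J.~A. Welsh.
The random planar graph.
\emph{Congr. Numer.}, 113:61--79, 1996.

\bibitem{Fred87}
G.~N. Frederickson.
Fast algorithms for shortest paths in planar graphs, with applications.
\emph{SIAM J. Comput.}, 16(6):1004--1022, 1987.

\bibitem{HKM22}
N.~Hammer, F.~Kammer, and J.~Meintrup.
Space-efficient graph coarsening with applications to succinct planar encodings.
arXiv:2205.06128. Conference version by F.~Kammer and J.~Meintrup in \emph{ISAAC 2022}.

\bibitem{Holm17}
J.~Holm, G.~F. Italiano, A.~Karczmarz, J.~{\L}\k{a}cki, E.~Rotenberg, and P.~Sankowski.
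Contracting a planar graph efficiently.
In \emph{ESA 2017}. arXiv:1706.10228.

\bibitem{KM23}
F.~Kammer and J.~Meintrup.
Succinct planar encoding with minor operations.
In \emph{ISAAC 2023}, LIPIcs 283, pages 44:1--44:18. Full version: arXiv:2301.10564.

\bibitem{LT80}
R.~J. Lipton and R.~E. Tarjan.
Applications of a planar separator theorem.
\emph{SIAM J. Comput.}, 9(3):615--627, 1980.

\bibitem{Meintrup26}
J.~Meintrup.
Breadth-first search in succinct planar graphs.
arXiv:2607.06221, 2026.

\bibitem{Turan84}
G.~Tur\'an.
On the succinct representation of graphs.
\emph{Discrete Appl. Math.}, 8(3):289--294, 1984.

\end{thebibliography}
\end{document}
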